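\documentclass[twoside]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\mat}[1]{\mathsf{#1}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\tr}{tr}

\title{Rate-cost tradeoffs in control:\\ a short proof of the converse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A linear plant driven by additive noise is to be regulated at a prescribed quadratic cost, with as little directed information from state to control as possible. Kostina and Hassibi bounded this information from below in terms of the entropy power of the noise, for vector plants and any noise of finite differential entropy. We give a short, self-contained proof of their bound. A regrouping of the chain rule shows that, up to boundary terms, each step requires $\log|\det \mat A|$ nats plus the mutual information across an additive channel whose input is the plant noise. One explicit test density then bounds that mutual information. The proof uses neither rate-distortion theory nor the entropy power inequality, and it needs no separate argument for underactuated plants. It also yields the causal Shannon lower bound and the bound for partially observed Gaussian plants.
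\end{abstract}

\begin{IEEEkeywords}
LQR control, directed information, rate-cost function, causal rate-distortion theory, entropy power.
\end{IEEEkeywords}

\section{Introduction}

\subsection{System model}
The state $X_i\in\mathbb R^n$ of a plant evolves under controls $U_i\in\mathbb R^m$ according to
\begin{equation}
X_{i+1}=\mat A X_i+\mat B U_i+V_i. \label{eq:system}
\end{equation}
The noises $V_1,V_2,\ldots$ are independent copies of a zero-mean vector $V$ with covariance matrix $\mat\Sigma_V$. The initial state $X_1$ is independent of them and has a finite second moment. A \emph{policy} is an arbitrary sequence of kernels $P_{U_i|X^i,U^{i-1}}$; it stands for the encoder, the channel and the controller combined. The only property of a policy that we use is that
\begin{equation}
V_i \text{ is independent of } (X^i,U^i). \label{eq:indep}
\end{equation}

\emph{Notation:} We write $X^i=(X_1,\ldots,X_i)$. Matrices are set in sans-serif, $\|\cdot\|$ is the Euclidean norm, and logarithms are natural. A vector $V\in\mathbb R^n$ with differential entropy $h(V)$ has entropy power $N(V)\triangleq\frac{1}{2\pi e}e^{2h(V)/n}$. The standard normal density and distribution function are $\varphi$ and $\Phi$.

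\subsection{The rate-cost tradeoff}
Fix weights $\mat Q,\mat R\succeq 0$ and a terminal weight $\mat S_t\succeq0$, the same for every horizon $t$. A policy incurs the linear quadratic regulator (LQR) cost
\begin{equation*}
\mathrm{LQR}_t\triangleq\E\Big[\sum_{i=1}^{t-1}\big(X_i^T\mat QX_i+U_i^T\mat RU_i\big)+X_t^T\mat S_tX_t\Big]
\end{equation*}
and uses the directed information \cite{massey}
\begin{equation*}
I(X^t\to U^t)\triangleq\sum_{i=1}^t I(X^i;U_i|U^{i-1}).
\end{equation*}

\begin{defn}[rate-cost function \cite{KH}]
\label{defn:rb}
With the infimum taken over policies,
\begin{equation*}
\mathbb R(b)\triangleq\limsup_{t\to\infty}\ \inf_{\mathrm{LQR}_t\le tb}\ \frac1t I(X^t\to U^t).
\end{equation*}
\end{defn}

Cost $b$ cannot be sustained over a channel whose feedback capacity is below $\mathbb R(b)$ \cite{KH}. In the other direction, Atay et al.~\cite{atay} showed that variable-length codes come within a logarithmic gap of the minimum directed information, even for nonlinear plants.

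\subsection{Prior art}
Tatikonda and Mitter \cite{TM} and Nair and Evans \cite{NE} showed that stabilization requires a rate of at least $\sum\log|\lambda|$, summed over the unstable eigenvalues of $\mat A$. When the noise is Gaussian, the whole function $\mathbb R(b)$ is known. The scalar case goes back to Gorbunov and Pinsker \cite{GP} and Tatikonda et al.~\cite{TSM}, and Tanaka et al.~\cite{TKPM,TEM} expressed the vector case as a semidefinite program.

For general noise, Kostina and Hassibi \cite{KH} proved the bound stated below as Theorem~\ref{thm:main}. They first identify $\mathbb R(b)$ with a weighted causal rate-distortion function of the uncontrolled process. They then apply a conditional Shannon lower bound at each step, and link consecutive steps through the conditional form of the entropy power inequality (EPI) \cite{shannon,stam}. Plants with $\operatorname{rank}\mat B<n$ are handled through a second converse theorem and a perturbation of $\mat B$. We know of no other proof in this generality.

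Among the proofs of the EPI itself, the closest to our argument is that of Rioul \cite{rioul}. It smooths the two summands, represents each as the image of a Gaussian vector under a Knothe--Rosenblatt map \cite{knothe,rosenblatt}, and rotates the two Gaussian vectors.

Entropy balances in feedback loops are also well established. Martins and Dahleh \cite{MD} showed that the rate in excess of $\sum\log|\lambda|$ limits disturbance rejection. The semidefinite programs of \cite{TKPM,TEM} rest on a regrouping of log-determinants that is the Gaussian case of \eqref{eq:regroup} below. Leighton et al.~\cite{leighton} recently bounded the steady-state information rate from below by the rate at which the uncontrolled dynamics increase entropy.

\subsection{Our contribution}
We give a new proof of \cite[Th.~1]{KH} at full strength: any dimension, any rank of $\mat B$, any policy, and any noise with $h(V)>-\infty$. From the original proof we keep two routine steps, the completion of squares and Jensen's inequality over time. We dispense with the reduction to source coding, the distortion-rate functions and their recursion, the separate treatment of $\operatorname{rank}\mat B<n$, and the EPI. Beyond the basic properties of entropy and mutual information, everything the proof needs is derived here.

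Two companion bounds, \cite[Th.~5]{KH} and \cite[Th.~9]{KH}, follow in a paragraph each. We do not revisit the other refinements or the achievability results of \cite{KH}.

\subsection{Technical approach}
The entropy that the controller removes must balance the entropy that the plant adds. In step $i$ the plant adds exactly $\log|\det\mat A|+I(V_i;X_{i+1},U^i)$. The excess cost of that step is $\E\|Z_i\|^2$, where $Z_i$ is the weighted error in the control. The key observation is that $(X_{i+1},U^i)$ reveals $\mat H_iV_i+Z_i$ for a known matrix $\mat H_i$. We therefore regard the plant noise as a signal and the control error as the noise that corrupts it. Data processing then removes all conditioning on the past.

In this additive channel the law of the input is fixed, and only the second moment of $Z_i$ is constrained. Consequently a single Knothe--Rosenblatt map, that of the input, suffices where \cite{rioul} uses two. We use the map only to write down a test density, so no smoothing or rotation is needed.

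\subsection{Paper organization}
Section~\ref{sec:main} states the bounds for control, and Section~\ref{sec:slb} the bound for causal compression. Section~\ref{sec:proofs} contains the proofs. The Appendix treats degenerate costs.

\section{Main results}
\label{sec:main}

\subsection{Fully observed system}
Starting from $\mat S_t$, run the Riccati recursion backward:\footnote{If some $\mat G_i$ is singular, use its pseudoinverse. We need only $\mat G_i\mat L_i=\mat B^T\mat S_{i+1}$, which still holds.}
\begin{equation}
\begin{aligned}
\mat G_i&\triangleq\mat R+\mat B^T\mat S_{i+1}\mat B, &
\mat L_i&\triangleq\mat G_i^{-1}\mat B^T\mat S_{i+1},\\
\mat M_i&\triangleq\mat L_i^T\mat G_i\mat L_i, &
\mat S_i&\triangleq\mat Q+\mat A^T(\mat S_{i+1}-\mat M_i)\mat A.
\end{aligned}
\label{eq:riccati}
\end{equation}
These matrices depend only on $t-i$. We denote their steady-state values by $\mat S$ and $\mat M$:
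\begin{equation}
\mat S_i\to\mat S\succ0,\quad \mat M_i\to\mat M\quad\text{as } t-i\to\infty. \label{eq:steady}
\end{equation}
Thus $\mat S$ solves the algebraic Riccati equation, and $\mat M=\mat S\mat B(\mat R+\mat B^T\mat S\mat B)^{-1}\mat B^T\mat S$. Convention \eqref{eq:steady} is the one used in the proof in \cite{KH}. It holds, for example, if $(\mat A,\mat B)$ is controllable, $(\mat A,\mat Q)$ is observable and $\mat R\succ0$ \cite[Sec.~4.1]{bertsekas}. The Appendix shows that some condition on the cost is necessary, and that $\mat S$ may be singular as long as the cost observes the unstable modes.

\begin{thm}[{Kostina and Hassibi \cite[Th.~1]{KH}}]
\label{thm:main}
If $h(V)>-\infty$, then for every $b>\tr(\mat\Sigma_V\mat S)$,
\begin{equation}
\mathbb R(b)\ge\log|\det\mat A|+\frac n2\log\bigg(1+\frac{N(V)\,|\det\mat M|^{\frac1n}}{(b-\tr(\mat\Sigma_V\mat S))/n}\bigg).
\label{eq:main}
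\end{equation}
\end{thm}

We deduce Theorem~\ref{thm:main} from the following finite-horizon inequality. In it the noises must satisfy \eqref{eq:indep}, but need not be identically distributed.

\begin{thm}
\label{thm:finite}
Let $\det\mat A\ne0$ and $2\le j<k$. Suppose that $h(V_{i-1})$ is finite and $h(X_i|U^{i-1})<\infty$ for $j\le i\le k$. For arbitrary matrices $\mat H_i,\mat J_i$ of compatible sizes, put
\begin{align}
Z_i&\triangleq\mat H_i\mat AX_i+\mat J_iU_i, \label{eq:Z}\\
\nu&\triangleq\min_{j\le i<k}N(V_i)\det(\mat H_i^T\mat H_i)^{\frac1n}. \notag
\end{align}
Then for every $d>\frac1{k-j}\sum_{i=j}^{k-1}\E\|Z_i\|^2$,
\begin{multline}
I(X^k\to U^k)\ge h(V_{j-1})-h(X_k|U^k)\\
+(k-j)\Big[\log|\det\mat A|+\frac n2\log\Big(1+\frac{\nu}{d/n}\Big)\Big].
\label{eq:finite}
\end{multline}
\end{thm}

\subsection{Partially observed system}
Now let the policy see only $Y_i=\mat CX_i+W_i$, and replace $I(X^t\to U^t)$ by $I(Y^t\to U^t)$ in Definition~\ref{defn:rb}. Assume that $(\mat A,\mat C)$ is observable, that the $W_i$ are i.i.d., and that $X_1$ and all the $V_i$ and $W_i$ are independent, zero-mean, nondegenerate Gaussian vectors.

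We use the standard properties of the Kalman filter \cite{bertsekas}. The estimate $\hat X_i\triangleq\E[X_i|Y^i,U^{i-1}]$ obeys
\begin{equation}
\hat X_{i+1}=\mat A\hat X_i+\mat BU_i+\hat V_i. \label{eq:kalman}
\end{equation}
Each of $\hat V_i\sim\mathcal N(0,\mat N_i)$ and $X_i-\hat X_i\sim\mathcal N(0,\mat\Sigma_i)$ is independent of $(Y^i,U^i)$. The covariances do not depend on the policy, and they converge: $\mat N_i\to\mat N$ and $\mat\Sigma_i\to\mat\Sigma$.

\begin{thm}[{\cite[Th.~5]{KH}}]
\label{thm:po}
For every $b>b_{\min}\triangleq\tr(\mat\Sigma_V\mat S)+\tr(\mat\Sigma\mat A^T\mat M\mat A)$, the partially observed system satisfies
\begin{equation*}
\mathbb R(b)\ge\log|\det\mat A|+\frac n2\log\bigg(1+\frac{\det(\mat N\mat M)^{\frac1n}}{(b-b_{\min})/n}\bigg).
\end{equation*}
\end{thm}

\section{Causal Shannon lower bound}
\label{sec:slb}
Put $\mat B=0$ in \eqref{eq:system}, and read $U_i\in\mathbb R^n$ as a causal reproduction of the source sample $X_i$. Given weights $\mat W_i\succeq0$, the distortion at time $i$ is
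\begin{equation*}
\delta_i\triangleq\E\big[(X_i-U_i)^T\mat W_i(X_i-U_i)\big].
\end{equation*}
Replacing the constraint in Definition~\ref{defn:rb} by $\sum_{i=1}^t\delta_i\le t\delta$ defines the causal rate-distortion function $\mathbb R_{X^\infty}(\delta)$.

\begin{thm}[{\cite[Th.~9]{KH}}]
\label{thm:slb}
Let $h(V)>-\infty$, $a\triangleq|\det\mat A|^{1/n}$ and $(\det\mat W_i)^{1/n}\to w>0$. For every $\delta>0$,
\begin{equation*}
\mathbb R_{X^\infty}(\delta)\ge\frac n2\log\Big(a^2+\frac{wN(V)}{\delta/n}\Big).
\end{equation*}
\end{thm}

\section{Converse theorems: tools and proofs}
\label{sec:proofs}
We use two standard consequences of the nonnegativity of relative entropy. The first is the maximum entropy bound for $X\in\mathbb R^n$ \cite{CT},
\begin{equation}
h(X)\le\frac n2\log\frac{2\pi e\,\E\|X\|^2}{n}. \label{eq:maxent}
\end{equation}
The second is the backward channel bound familiar from \cite{blahut}: if $V$ has density $f$, and $q\ge0$ satisfies $\int q(v|y)\,dv\le1$ for all $y$, then
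\begin{equation}
I(V;Y)\ge\E\log\frac{q(V|Y)}{f(V)}. \label{eq:gibbs}
\end{equation}
Indeed, if $I(V;Y)<\infty$, then $V$ has a conditional density $p(v|y)$, and $\E\log(q/p)\le\log\E[q/p]\le0$.

The next inequality is a known consequence of the EPI. We prove it directly from \eqref{eq:gibbs}.

\begin{prop}
\label{prop:channel}
Let $V\in\mathbb R^n$ have finite differential entropy, and let $Z\in\mathbb R^m$ be independent of $V$ with $\E\|Z\|^2<d$. For every $m\times n$ matrix $\mat H$,
\begin{equation}
I(V;\mat HV+Z)\ge\frac n2\log\bigg(1+\frac{N(V)\det(\mat H^T\mat H)^{\frac1n}}{d/n}\bigg).
\label{eq:channel}
\end{equation}
\end{prop}

\begin{proof}
First let $\mat H=\mat I$, and put $Y=V+Z$. Factor the density of $V$ as $f=f_1\cdots f_n$, where $f_\ell(v)$ is the conditional density of the $\ell$th coordinate at $v_\ell$, given that the earlier coordinates equal $v_1,\ldots,v_{\ell-1}$. Let $F_\ell(v)$ be the corresponding conditional distribution function. Where $0<F_\ell<1$, put
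\begin{equation*}
T_\ell\triangleq\Phi^{-1}(F_\ell),\qquad T_\ell'\triangleq f_\ell/\varphi(T_\ell),
\end{equation*}
so that $T'_\ell=\partial T_\ell/\partial v_\ell$ for almost every $v_\ell$. Since $F_\ell(V)$ is uniform on $(0,1)$, each $T_\ell(V)$ is standard normal.

For constants $\alpha,\beta>0$, define
\begin{equation*}
q(v|y)\triangleq\prod_{\ell=1}^n\varphi\big(\alpha T_\ell(v)+\beta(v_\ell-y_\ell)\big)\big(\alpha T'_\ell(v)+\beta\big),
\end{equation*}
with the $\ell$th factor set to zero where $F_\ell\in\{0,1\}$. That factor depends on $v$ only through $v_1,\ldots,v_\ell$. As a function of $v_\ell$, it is almost everywhere the derivative of $\Phi(\alpha T_\ell+\beta(v_\ell-y_\ell))$, which is nondecreasing with values in $[0,1]$. Its integral over $v_\ell$ is therefore at most $1$. Integrating over $v_n,\ldots,v_1$ in turn gives $\int q(v|y)\,dv\le1$.

Write $T=(T_1(V),\ldots,T_n(V))$. Since $f=\prod_\ell\varphi(T_\ell)T'_\ell$ and $V-Y=-Z$, inequality \eqref{eq:gibbs} reads
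\begin{multline}
I(V;Y)\ge\frac12\E\big[\|T\|^2-\|\alpha T-\beta Z\|^2\big]\\
+\E\sum_{\ell=1}^n\log\Big(\alpha+\frac\beta{T'_\ell(V)}\Big).
\label{eq:twoterms}
\end{multline}
The vector $T$ has mean zero, is independent of $Z$, and has $\E\|T\|^2=n$. So the first term is at least $\frac n2(1-\alpha^2-\beta^2d/n)$. For the second term, the same factorization of $f$ gives
\begin{equation*}
\E\,\frac1n\sum_{\ell=1}^n\log\frac1{T'_\ell(V)}=\frac{h(V)}n-\frac12\log 2\pi e=\log\sqrt{N(V)}.
\end{equation*}
The function $s\mapsto\log(\alpha+\beta e^s)$ is convex. By Jensen's inequality, applied first over $\ell$ and then over $V$,
\begin{equation*}
I(V;Y)\ge\frac n2\Big(1-\alpha^2-\beta^2\frac dn\Big)+n\log\big(\alpha+\beta\sqrt{N(V)}\big).
\end{equation*}
Choose
\begin{equation*}
\alpha=\Big(1+\frac{N(V)}{d/n}\Big)^{-\frac12},\qquad \beta=\alpha\,\frac{\sqrt{N(V)}}{d/n}.
\end{equation*}
The first term vanishes, and the second equals $n\log(1/\alpha)$. This is \eqref{eq:channel} for $\mat H=\mat I$.

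For general $\mat H$, let $\mat P=(\mat H^T\mat H)^{1/2}$. If $\mat P$ is singular, \eqref{eq:channel} says only that mutual information is nonnegative. Otherwise $\mat O=\mat H\mat P^{-1}$ has orthonormal columns, and multiplying the output by $\mat O^T$ gives
\begin{equation*}
I(V;\mat HV+Z)\ge I(\mat PV;\mat PV+\mat O^TZ).
\end{equation*}
Apply the first case, noting that $\|\mat O^TZ\|\le\|Z\|$ and $N(\mat PV)=N(V)\det(\mat H^T\mat H)^{1/n}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
We may assume that $I(X^k\to U^k)$ is finite. By \eqref{eq:indep},
\begin{equation}
h(X_i|U^{i-1})\ge h(X_i|X_{i-1},U^{i-1})=h(V_{i-1}). \label{eq:fresh}
\end{equation}
So for $j\le i\le k$ the entropy $h(X_i|U^{i-1})$ is finite, and hence so is $h(X_i|U^i)=h(X_i|U^{i-1})-I(X_i;U_i|U^{i-1})$. Using $I(X^i;U_i|U^{i-1})\ge I(X_i;U_i|U^{i-1})$ and regrouping,
\begin{align}
I(X^k\to U^k)&\ge\sum_{i=j}^k\big[h(X_i|U^{i-1})-h(X_i|U^i)\big]\notag\\
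&=h(X_j|U^{j-1})-h(X_k|U^k)\notag\\
&\quad+\sum_{i=j}^{k-1}\big[h(X_{i+1}|U^i)-h(X_i|U^i)\big]. \label{eq:regroup}
\end{align}
By \eqref{eq:system} and \eqref{eq:indep}, $h(X_{i+1}|V_i,U^i)=h(X_i|U^i)+\log|\det\mat A|$. Therefore
\begin{align}
h(X_{i+1}|U^i)-{}&h(X_i|U^i)-\log|\det\mat A|\notag\\
&=I(V_i;X_{i+1}|U^i)\notag\\
&=I(V_i;X_{i+1},U^i) \label{eq:uncond}\\
&\ge I(V_i;\mat H_iV_i+Z_i). \label{eq:dp}
\end{align}
Here \eqref{eq:uncond} holds because $V_i$ is independent of $U^i$, and \eqref{eq:dp} because
\begin{equation*}
\mat H_iV_i+Z_i=\mat H_i(X_{i+1}-\mat BU_i)+\mat J_iU_i
\end{equation*}
is a function of $(X_{i+1},U^i)$.

Pick numbers $d_i>\E\|Z_i\|^2$, $j\le i<k$, whose average is $d$. Since $Z_i$ is independent of $V_i$, Proposition~\ref{prop:channel} bounds \eqref{eq:dp} from below by $\frac n2\log(1+n\nu/d_i)$. This is convex in $d_i$, so its average over $i$ is at least $\frac n2\log(1+n\nu/d)$. Substituting this and \eqref{eq:fresh} into \eqref{eq:regroup} gives \eqref{eq:finite}.
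\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The bound is vacuous if $\det\mat A=0$, so let $\det\mat A\neq0$. Take any policy with $\mathrm{LQR}_t\le tb$. In \eqref{eq:Z}, put $\mat H_i=\mat G_i^{1/2}\mat L_i$ and $\mat J_i=\mat G_i^{1/2}$, so that $\mat H_i^T\mat H_i=\mat M_i$. Completing the square in $U_i$ by means of \eqref{eq:system}--\eqref{eq:riccati} gives
\begin{multline*}
\E\big[X_i^T\mat QX_i+U_i^T\mat RU_i+X_{i+1}^T\mat S_{i+1}X_{i+1}\big]\\
=\E\big[X_i^T\mat S_iX_i\big]+\tr(\mat\Sigma_V\mat S_{i+1})+\E\|Z_i\|^2,
\end{multline*}
where every term is nonnegative. Substitute this into $\mathrm{LQR}_t$ for $i=t-1,\ldots,s$, and drop the costs of the stages before $s$. For each $1\le s\le t$ we obtain
\begin{equation}
\E\big[X_s^T\mat S_sX_s\big]+\sum_{i=s}^{t-1}\big[\tr(\mat\Sigma_V\mat S_{i+1})+\E\|Z_i\|^2\big]\le tb.
\label{eq:budget}
\end{equation}

Let $j=2$, $k=t-\lceil\sqrt t\,\rceil$ and $t\to\infty$. The estimates that follow are uniform over policies. By \eqref{eq:steady}, $\mat S_i\to\mat S$ and $\mat M_i\to\mat M$ uniformly in $i\le k$, so $\nu\to N(V)|\det\mat M|^{1/n}$. Since $\mat S\succ0$, \eqref{eq:budget} gives $\E\|X_s\|^2=O(t)$ for all $s\le k$, and then \eqref{eq:maxent} gives
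\begin{equation}
h(X_s|U^s)\le h(X_s|U^{s-1})\le O(\log t),\quad 2\le s\le k. \label{eq:boundary}
\end{equation}
Since $k/t\to1$, \eqref{eq:budget} with $s=1$ gives
\begin{equation}
\frac1{k-j}\sum_{i=j}^{k-1}\E\|Z_i\|^2\le b-\tr(\mat\Sigma_V\mat S)+o(1). \label{eq:average}
\end{equation}
Thus, for any fixed $d>b-\tr(\mat\Sigma_V\mat S)$, Theorem~\ref{thm:finite} applies for all large $t$. Divide \eqref{eq:finite} by $t$, and use \eqref{eq:boundary} and $I(X^t\to U^t)\ge I(X^k\to U^k)$. Letting $t\to\infty$ and then $d\downarrow b-\tr(\mat\Sigma_V\mat S)$ proves \eqref{eq:main}.
\end{proof}

\begin{remark}
The test density is modeled on the Gaussian case. If $V$ and $Z$ are zero-mean white Gaussian vectors and $d=\E\|Z\|^2$, then $T$ is linear in $V$, and $q$ is the exact conditional density of $V$ given $Y$.
\end{remark}

\begin{remark}
Proposition~\ref{prop:channel} is no stronger than the problem requires, because Theorem~\ref{thm:main} implies it for every admissible noise $V$. Take $\mat A=\mat B=\mat Q=\mat S_t=\mat I$ and $\mat R=0$, so that $\mat S=\mat M=\mat I$. Let $X_1$ be distributed as $V+Z$. Given $X_i=x$, draw $-U_i$ from the law of $V$ given $V+Z=x$; this is the time-reversal policy of \cite{leighton}. Then $X_i+U_i$ is distributed as $Z$, and every $X_i$ as $V+Z$. Each step costs $\tr\mat\Sigma_V+\E\|Z\|^2$ and uses at most $I(X_i;U_i)=I(V;V+Z)$ nats. So \eqref{eq:main} yields \eqref{eq:channel} with $\mat H=\mat I$. For white Gaussian $Z$, this is the EPI $N(V+Z)\ge N(V)+N(Z)$. Every proof of Theorem~\ref{thm:main} therefore establishes or assumes that case of the EPI.
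\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:po}]
Again let $\det\mat A\ne0$. Given $(Y^i,U^{i-1})$, the control $U_i$ is independent of $(X^i,\hat X^i)$. Hence $I(Y^t\to U^t)$ is at least as large as both $I(X^t\to U^t)$ and $I(\hat X^t\to U^t)$. If $\mat N$ is singular, the first of these and Theorem~\ref{thm:main} give the claim.

If $\mat N\succ0$, apply Theorem~\ref{thm:finite} to the system \eqref{eq:kalman}, with $j=\lceil\sqrt t\,\rceil$ and with $k,\mat H_i,\mat J_i$ as in the preceding proof. Then $h(\hat V_{j-1})$ stays bounded and $\nu\to\det(\mat N\mat M)^{1/n}$. Put $\hat Z_i=\mat H_i\mat A\hat X_i+\mat J_iU_i$. Independence of the estimation error gives $\E\|\hat X_i\|^2\le\E\|X_i\|^2$ and
\begin{equation*}
\E\|Z_i\|^2=\E\|\hat Z_i\|^2+\tr(\mat\Sigma_i\mat A^T\mat M_i\mat A).
\end{equation*}
So \eqref{eq:budget} yields \eqref{eq:boundary} for $\hat X_s$, and yields \eqref{eq:average} for $\hat Z_i$ with $b_{\min}$ in place of $\tr(\mat\Sigma_V\mat S)$. Pass to the limit as before.
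\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:slb}]
Let $\sum_{i=1}^t\delta_i\le t\delta$. Put $j=\lceil\sqrt t\,\rceil$ and $w'=\min_{j\le i\le t}(\det\mat W_i)^{1/n}$, so that $w'\to w$. The source has finite second moments, so $h(X_i|U^{i-1})<\infty$. Applying \eqref{eq:maxent} to $\mat W_i^{1/2}(X_i-U_i)$ gives
\begin{equation}
h(X_i|U^i)\le\frac n2\log\frac{2\pi e\,\delta_i}{nw'},\qquad j\le i\le t. \label{eq:post}
\end{equation}
If $a>0$, use Theorem~\ref{thm:finite} with $k=t$, $\mat H_i=\mat W_i^{1/2}\mat A^{-1}$, $\mat J_i=-\mat W_i^{1/2}$ and any fixed $d>\delta$. Here $\E\|Z_i\|^2=\delta_i$ and $\nu\to wN(V)/a^2$, while $h(X_t|U^t)\le O(\log t)$ by \eqref{eq:post}. Divide by $t$, and let $t\to\infty$ and then $d\downarrow\delta$.

If $a=0$, then \eqref{eq:fresh} and \eqref{eq:post} give $I(X_i;U_i|U^{i-1})\ge\frac n2\log(nw'N(V)/\delta_i)$ for $j\le i\le t$. Sum over $i$, apply Jensen's inequality, and let $t\to\infty$.
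\end{proof}

\section{Conclusion}
The rate-cost bound of Kostina and Hassibi follows from a completed square \eqref{eq:budget}, a regrouped chain rule \eqref{eq:regroup}, and one inequality for an additive channel \eqref{eq:channel}. The shape of the noise distribution matters only in the last of these.

Two steps leave room for sharper bounds. Inequality \eqref{eq:twoterms} retains more information about the noise than its entropy power, and it would be useful to know how much this gains for common noise laws. When $\operatorname{rank}\mat B<n$, the proof bounds \eqref{eq:dp} by zero. It remains to be seen whether combining several time steps leads to a tight bound for such plants.

\appendix[Singular Riccati solutions]
If $\mat S$ is singular, then so is $\mat M$, and \eqref{eq:main} reads $\mathbb R(b)\ge\log|\det\mat A|$. This can fail. For $n=1$, $\mat A=2$, $\mat B=\mat R=1$ and $\mat Q=\mat S_t=0$, the policy $U_i\equiv0$ has zero cost and zero rate. The bound does hold whenever the cost observes the unstable modes, and in particular when $(\mat A,\mat Q)$ is detectable.

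\begin{prop}
Suppose that $h(V)>-\infty$, and that $\mat Qx\ne0$ for every eigenvector $x\in\mathbb C^n$ of $\mat A$ whose eigenvalue has modulus greater than $1$. Then $\mathbb R(b)\ge\log|\det\mat A|$ for every $b$, whether or not \eqref{eq:steady} holds.
\end{prop}

\begin{proof}
Assume that $\det\mat A\neq0$. By hypothesis, the unobservable eigenvalues of $(\mat A,\mat Q)$ lie in the closed unit disk. Pole placement on the observable part gives a matrix $\mat K$ such that $\bar{\mat A}=\mat A-\mat K\mat Q$ has spectral radius at most $1$. The powers of $\bar{\mat A}$ then grow at most polynomially.

Let $\bar X_1=0$ and $\bar X_{i+1}=\bar{\mat A}\bar X_i+\mat BU_i$, so that $\bar X_i$ is a function of $U^{i-1}$. The difference $D_i=X_i-\bar X_i$ obeys
\begin{equation*}
D_{i+1}=\bar{\mat A}D_i+\mat K\mat QX_i+V_i.
\end{equation*}
If $\mathrm{LQR}_t\le tb$, then $\E\|\mat QX_i\|^2=O(t)$ for $i<t$, so $\E\|D_i\|^2$ is bounded by a polynomial in $t$ for $i\le t$. By \eqref{eq:maxent}, $h(X_i|U^{i-1})\le h(D_i)\le O(\log t)$. Apply Theorem~\ref{thm:finite} with $j=2$, $k=t$, $\mat H_i=0$ and $\mat J_i=0$, divide by $t$, and let $t\to\infty$.
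\end{proof}

\end{document}
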